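\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amsfonts}

\newcommand{\opt}{{\sf opt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A $(50/13+\eps)$-Approximation Algorithm for Steiner Forest Orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In {\sf Steiner Forest Orientation} the input is an undirected graph with edge-costs
and a set $P$ of ordered node pairs. One seeks a cheapest subgraph that can be oriented so as to
contain a directed $uv$-path for every $(u,v)\in P$.
Cygan, Kortsarz, and Nutov [ESA'12] obtained ratio $4$, and with the {\sf Steiner Forest}
algorithm of Gupta and Traub their method gives $3.994$.
We obtain ratio $50/13+\eps$, where $50/13<3.847$.
The gain comes from the augmentation phase: we construct a Steiner forest whose trees
can be augmented one at a time with bounded loss.

If every edge has a parallel copy, we obtain ratio $2.994$. This gives the same ratio for
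{\sf Directed Steiner Forest} in bidirected graphs, for which Chitnis, Feldmann, and Manurangsi [ESA'18] gave ratio $4$.
Lastly, we prove that the cut relaxation of {\sf Steiner Forest Orientation} has integrality gap
at least $12/5$, so it cannot certify ratio $2$.
\end{abstract}

\section{Introduction}

\subsection{The problem and our results}

This paper is about designing a cheap network in which each link can be used in only one direction.
Graphs are undirected and may have parallel edges, and costs are non-negative integers.
We identify a subgraph with its edge set.
Given a set $P$ of ordered pairs of distinct nodes, call an edge set $H$ {\em $P$-feasible}
if some orientation of $H$ has a directed $uv$-path for every $(u,v)\in P$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf Steiner Forest Orientation} \\
{\em Instance:} A graph $G=(V,E)$, edge-costs $c$, and a set $P$ of ordered pairs. \\
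{\em Objective:} Find a cheapest $P$-feasible set $H\subseteq E$.
\end{minipage}}
\end{center}

We write ``feasible'' for ``$P$-feasible'', assume that $E$ is feasible, and denote the optimal cost by $\opt$.
Cygan, Kortsarz, and Nutov \cite{CKN} gave a $4$-approximation algorithm, which buys a Steiner forest
and then augments it at cost at most $2\opt$.
Using the algorithm of \cite{GT} for the forest lowers the ratio to $3.994$.
We are not aware of a better published ratio.

We save on the augmentation, using the following problem as a subroutine.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf Steiner Tree Augmentation} \\
{\em Instance:} A graph $G=(V,E)$, edge-costs $c$, and a tree $T\subseteq E$, not necessarily spanning. \\
{\em Objective:} Find a cheapest $I\subseteq E\setminus T$ such that no edge of $T$ is a bridge of $T\cup I$.
\end{minipage}}
\end{center}

\begin{theorem} \label{t:main}
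For every fixed $\eps>0$, {\sf Steiner Forest Orientation} has a polynomial time
$(50/13+\eps)$-approximation algorithm.
More generally, a rational constant ratio $\beta$ for {\sf Steiner Tree Augmentation} yields ratio
$(14\beta+4)/(3\beta+2)$.
\end{theorem}

In two special cases, short arguments give ratios below $3$.
Let $\rho$, $\alpha$, and $\beta$ be achievable ratios for {\sf Steiner Forest}, {\sf Steiner Tree},
and {\sf Steiner Tree Augmentation}, respectively.

\begin{theorem} \label{t:special}
{\sf Steiner Forest Orientation} admits the following ratios.
\begin{itemize}
\item[{\em (i)}]
Ratio $\rho+1$, and thus $2.994$, if every edge has a parallel edge of the same cost.
The same ratio holds for {\sf Directed Steiner Forest} in bidirected graphs,
where each arc has a reverse arc of the same cost.
\item[{\em (ii)}]
Ratio $\alpha+\beta$, and thus $2.887$, if the pairs in $P$, viewed as undirected edges,
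form a connected graph on their ends.
\end{itemize}
\end{theorem}

The natural target for the general problem is ratio $2$, as for undirected survivable networks \cite{Jain}.
We do not reach it, and our last result shows that the standard relaxation is too weak for it.
A pair $(u,v)$ {\em leaves} $S\subseteq V$ if $u\in S$ and $v\notin S$, and it {\em enters} $S$ if it leaves $V\setminus S$.
In both cases $S$ {\em separates} the pair.
Let $f(S)=2$ if some pair of $P$ leaves $S$ and some pair enters $S$,
let $f(S)=0$ if $S$ separates no pair, and let $f(S)=1$ otherwise.
With $\delta(S)$ denoting the set of edges having exactly one end in $S$, the {\em cut relaxation} is
\begin{equation} \label{e:lp}
\min\{c\cdot x:\ x(\delta(S))\geq f(S)\ \ \forall S\subseteq V,\ \ 0\leq x\leq 1\}\ .
\end{equation}

\begin{theorem} \label{t:gap}
The integrality gap of (\ref{e:lp}) is at least $12/5$.
\end{theorem}

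Sections \ref{s:main}, \ref{s:special}, and \ref{s:gap} contain the proofs of the three theorems, in this order.

\subsection{Earlier and related work}

Khanna, Naor, and Shepherd \cite{KNS} studied minimum-cost orientation problems for rooted and global connectivity.
Singh and V\'egh \cite{SV} gave a constant ratio for crossing supermodular requirements with symmetric costs.
These frameworks do not capture arbitrary demand pairs.
When $P$ consists of all ordered pairs, our problem becomes the weighted $2$-edge-connected spanning subgraph problem;
see \cite{HK} for the status of the factor $2$ there.
For {\sf Directed Steiner Forest} in bidirected graphs, Chitnis, Feldmann, and Manurangsi \cite{CFM}
obtained ratio $4$. Taking both directions of a Steiner forest gives ratio $2\rho$ in general.

For {\sf Steiner Forest}, the ratio $2$ of \cite{AKR,GW} was first beaten by Ahmadi et al.~\cite{AGHJM},
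and Gupta and Traub \cite{GT} obtained $\rho=1.994$.
For {\sf Steiner Tree} we use $\alpha=\ln 4+\eps$ \cite{BGRS}; improvements such as \cite{ST} carry over to Theorem~\ref{t:special}(ii).
Our main tool is the following extension of the tree augmentation algorithm of Traub and Zenklusen \cite{TZ}.

\begin{theorem}[Ravi, Zhang, and Zlatin \cite{RZZ}] \label{t:RZZ}
For every fixed $\eps>0$, {\sf Steiner Tree Augmentation} has a polynomial time $(3/2+\eps)$-approximation algorithm.
\end{theorem}

It is not enough to apply Theorem~\ref{t:RZZ} to each tree of an arbitrary Steiner forest,
because one edge of the optimal solution may serve many trees.
We therefore choose the forest so that little sharing is possible.

Several ingredients of this construction are known.
The moat-growing procedure and its degree argument come from \cite{AKR,GW}.
Growing moats further in order to split a forest instance into nearly independent parts is an idea of
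Bateni, Hajiaghayi, and Marx \cite{BHM}.
Completing a forest to a tree before augmenting it was used by Grandoni, Jabal Ameli, and Traub \cite{GJT}.
The distinction between moats that the optimum crosses once and those it crosses more often
is central in \cite{AGHJM,GT}.
Using a rounding procedure as a separation oracle goes back at least to Carr et al.~\cite{CFLP}.
The main new step is the inequality of Lemma~\ref{l:key}, which bounds the total cost of
separate augmentations in terms of the gap between a solution and the {\sf Steiner Forest} dual.

\section{Algorithm for {\sf Steiner Forest Orientation} (Theorem~\ref{t:main})} \label{s:main}

For $H\subseteq E$ let $d_H(S)=|H\cap\delta(S)|$.
We say that $J\subseteq E$ {\em connects $P$} if the two ends of every pair lie in the same component of $(V,J)$.
For such $J$ let
$$
{\cal F}_J=\{S\subseteq V:\ d_J(S)=1,\ f(S)=2\}\ .
$$
A set-family is {\em uncrossable} if, together with any members $X,Y$, it contains both $X\cap Y$ and $X\cup Y$,
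or both $X\setminus Y$ and $Y\setminus X$.

\begin{lemma}[\cite{CKN}] \label{l:CKN}
An edge set $H$ is feasible if, and only if, $d_H(S)\geq f(S)$ for all $S\subseteq V$.
If $J$ connects $P$, then ${\cal F}_J$ is uncrossable and its inclusion-minimal members
can be found in polynomial time.
\end{lemma}

The primal-dual algorithm of \cite{WGMV,GGPS} covers an uncrossable family at no more than twice the cost of any fractional cover.
It needs the minimal members not yet covered by the current edge set $I$.
Here these are the minimal members of ${\cal F}_{J\cup I}$, so we have the following.

\begin{corollary} \label{c:aug}
If $J$ connects $P$, then one can find in polynomial time $I\subseteq E\setminus J$ such that $J\cup I$ is feasible
and $c(I)\leq 2\,c\cdot w$ for every $w\in\mathbb{R}_{\geq 0}^E$ that vanishes on $J$ and satisfies
$w(\delta(S))\geq 1$ for all $S\in{\cal F}_J$. In particular, $c(I)\leq 2\opt$.
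\end{corollary}

For the last claim, take for $w$ the incidence vector of $H\setminus J$, where $H$ is optimal.

The algorithm of \cite{AKR,GW} computes in polynomial time a forest $J_0$ that connects $P$,
together with rational numbers $z_S\geq 0$.
Only polynomially many $z_S$ are positive, every $S$ with $z_S>0$ separates a pair, and
\begin{equation} \label{e:dual}
\sum_{S:\,e\in\delta(S)} z_S\leq c_e \quad \forall e\in E\ ,
\qquad c(J_0)\leq 2Z\ , \quad \mbox{where } Z=\sum_S z_S\ .
\end{equation}
We fix $z$ for the rest of this section. Applying Corollary~\ref{c:aug} to $J_0$ gives our first solution,
which is the one of \cite{CKN}.

\begin{corollary} \label{c:first}
A feasible set of cost at most $2\opt+2Z$ can be found in polynomial time.
\end{corollary}

This bound is close to $4\opt$ only if $Z$ is close to $\opt$.
We now construct a second solution, which is good in that case.
Let $J$ be a forest that connects $P$.
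An edge of $J$ is {\em critical} if there are $(u,v),(u',v')\in P$ such that the $uv$-path and the $u'v'$-path of $J$
traverse it in opposite directions.

\begin{lemma} \label{l:tree}
Let $J$ be a forest that connects $P$. For each tree $T$ of $J$, let $P_T$ be the set of pairs with ends in $T$.
One can find in polynomial time edge sets $I_T$ such that
\begin{itemize}
\item[{\em (i)}] $J\cup\bigcup_T I_T$ is feasible;
\item[{\em (ii)}] $c(I_T)\leq\beta\, c(H')$ for every $P_T$-feasible set $H'\subseteq E$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $T$ separately, contract in $G$ the non-critical edges of $T$, and let $I_T$ be a $\beta$-approximate solution of
{\sf Steiner Tree Augmentation} for the resulting tree.
Contracting an edge does not change whether another edge is a bridge.
Hence the solutions of this instance are the sets $I\subseteq E\setminus T$ for which no critical edge of $T$ is a bridge of $T\cup I$.

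Let $H'$ be $P_T$-feasible. Suppose that a critical edge $e\in T$ is a bridge of $T\cup H'$,
so that $e$ is the only edge of $T\cup H'$ in some cut $\delta(S)$.
Of the two pairs that make $e$ critical, one leaves $S$ and the other enters $S$.
This forces $d_{H'}(S)\geq 2$, a contradiction.
So $H'\setminus T$ is a solution of the instance. This proves (ii), and the choice $H'=E$ shows that a solution exists.

For (i), let $H=J\cup\bigcup_T I_T$ and suppose that $d_H(S)<f(S)$ for some $S$.
Since $J$ connects $P$, we must have $f(S)=2$ and $H\cap\delta(S)=\{e\}$ with $e\in J$.
Then $e$ is critical and is a bridge of $H$, contrary to the choice of the sets $I_T$.
Thus $H$ is feasible by Lemma~\ref{l:CKN}.
\qed
\end{proof}

The forest to which we apply Lemma~\ref{l:tree} is built from a fractional point $x$.
A component keeps growing as long as $x$ has value at least $1$ on its cut, even if it separates no pair.
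For a laminar family ${\cal D}$ and $D\in{\cal D}$, let $V_D$ be the set of nodes of $D$ that lie in
no member of ${\cal D}$ properly contained in $D$.

\begin{lemma} \label{l:cluster}
Let $x\in\mathbb{Q}_{\geq 0}^E$ satisfy $x(\delta(S))\geq 1$ for every $S$ that separates a pair.
One can find in polynomial time a forest $J$ and a laminar family ${\cal D}$ such that
\begin{itemize}
\item[{\em (i)}] $x(\delta(D))<1$ for every $D\in{\cal D}$;
\item[{\em (ii)}] the sets $V_D$, $D\in{\cal D}$, are the node sets of the components of $(V,J)$;
\item[{\em (iii)}] $J$ connects $P$ and $c(J)\leq 2\,c\cdot x$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a node set $C$ {\em live} if $x(\delta(C))\geq 1$, and {\em dead} otherwise.
Start with $F=\emptyset$ and $y=0$.
While $(V,F)$ has a live component, raise $y_C$ at the same rate for all live components $C$,
until some edge $e$ joining two components satisfies $\sum_{C:\,e\in\delta(C)}y_C=c_e$, and then add one such edge to $F$.
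There are fewer than $|V|$ iterations.
The sets that are components at some moment form a laminar family ${\cal L}$, and each of them induces a subtree of $F$.

Next set $J=F$. As long as some dead $C\in{\cal L}$ has $d_J(C)=1$, delete the edge of $J\cap\delta(C)$.
When this ends, let
$$
{\cal D}=\{C\in{\cal L}:\ C \mbox{ is dead and } d_J(C)=0\}\ .
$$
Then (i) holds. The final components of $F$ belong to ${\cal D}$, so every node lies in exactly one set $V_D$.

No edge of $J$ leaves a member of ${\cal D}$, hence none leaves a set $V_D$.
Let $u,v\in V_D$. We claim that the $uv$-path of $F$ survives in $J$.
If not, consider the first of its edges to be deleted, and the dead set $C$ that caused the deletion.
Then $C\in{\cal D}$. The path has exactly one edge in $\delta(C)$, so $C$ contains exactly one of $u,v$.
By laminarity $C$ is a proper subset of $D$, which contradicts $u,v\in V_D$.
Now discard from ${\cal D}$ the members with $V_D=\emptyset$. This changes no other set $V_D$, and gives (ii).

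By (i), no member of ${\cal D}$ separates a pair. So the ends of each pair lie in the same set $V_D$, and $J$ connects $P$.
To bound the cost, fix an iteration and contract the components present in it.
The edges of $J$ between these components form a forest in which no dead component has degree $1$.
Therefore the live components have average degree at most $2$ in this forest.
Summing over the iterations, we get
$$
c(J)=\sum_{C}y_C\,d_J(C)\leq 2\sum_{C}y_C\leq 2\sum_{C}y_C\,x(\delta(C))\leq 2\,c\cdot x\ .
$$
Here the last two steps use that $y_C>0$ only for live $C$, and that $\sum_{C:\,e\in\delta(C)}y_C\leq c_e$ for all $e$.
\qed
\end{proof}

Let $J$ and ${\cal D}$ be as in Lemma~\ref{l:cluster}.
For $p\in P$ let $D(p)$ be the smallest member of ${\cal D}$ that contains the ends of $p$, and let $P_D=\{p\in P:D(p)=D\}$.
These are the pairs with ends in $V_D$.
Let $I_D$ be the edge set that Lemma~\ref{l:tree} gives for the tree on $V_D$.

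We divide the dual value $Z$ among the trees.
For each $S$ with $z_S>0$, choose as its {\em owner} an inclusion-maximal set in
$\{D(p): S\mbox{ separates }p\}$.
Let $Z_D$ be the sum of $z_S$ over the sets $S$ owned by $D$, and put
$$
\mu_D=\max\{0,\ c(I_D)/\beta-Z_D\}\ .
$$
Since $\sum_D Z_D=Z$, we have
\begin{equation} \label{e:sum}
\sum_{D\in{\cal D}}c(I_D)\leq\beta Z+\beta\sum_{D\in{\cal D}}\mu_D\ .
\end{equation}
The next lemma bounds the numbers $\mu_D$ by an inequality that is linear in the incidence vector of $H$.

\begin{lemma} \label{l:key}
Every inclusion-minimal feasible set $H$ satisfies
$$
\sum_{D\in{\cal D}}\mu_D\left(1-\frac{d_H(D)}{2}\right)\leq 2\,(c(H)-Z)\ .
$$
\end{lemma}
\begin{proof}
Fix an orientation that shows $H$ to be feasible, and in it a simple directed path $Q_p$ for each $p\in P$.
By minimality, $H$ is the union of these paths.
A set $D\in{\cal D}$ separates no pair, so each $Q_p$ has an even number of edges in $\delta(D)$, and thus $d_H(D)\neq 1$.
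Let ${\cal U}=\{D\in{\cal D}:d_H(D)=0\}$.
The terms with $D\notin{\cal U}$ are non-positive, so it is enough to bound $\sum_{D\in{\cal U}}\mu_D$.

For $D\in{\cal U}$ let $H_D=\bigcup_{p\in P_D}Q_p$.
These paths stay inside $D$, and they avoid every $D'\in{\cal U}$ properly contained in $D$.
Hence the sets $H_D$, $D\in{\cal U}$, are pairwise disjoint.
As $H_D$ is $P_D$-feasible, Lemma~\ref{l:tree} gives $c(I_D)/\beta\leq c(H_D)$.
Also, $H_D$ has an edge in $\delta(S)$ for every $S$ owned by $D$, so $Z_D\leq c(H_D)$ by (\ref{e:dual}).
Consequently $\mu_D\leq c(H_D)-Z_D$, and it remains to prove
\begin{equation} \label{e:key}
\sum_{D\in{\cal U}}\big(c(H_D)-Z_D\big)\leq 2\,(c(H)-Z)\ .
\end{equation}

By (\ref{e:dual}) we can write $c_e=s_e+\sum_{S:\,e\in\delta(S)}z_S$ with $s_e\geq 0$.
Let $H'=\bigcup_{D\in{\cal U}}H_D$.
For $S$ with $z_S>0$, let $o_S=1$ if the owner of $S$ is in ${\cal U}$, and $o_S=0$ otherwise.
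Then (\ref{e:key}) reads
$$
s(H')+\sum_S z_S\big(d_{H'}(S)-o_S\big)\ \leq\ 2s(H)+\sum_S z_S\big(2d_H(S)-2\big)\ .
$$
Clearly $s(H')\leq 2s(H)$. We show that $d_{H'}(S)-o_S\leq 2d_H(S)-2$ whenever $z_S>0$.
Such a set $S$ separates a pair, so $d_H(S)\geq 1$.
If $d_H(S)\geq 2$, then $d_{H'}(S)\leq d_H(S)\leq 2d_H(S)-2$.

Suppose now that $H\cap\delta(S)=\{e\}$. If $e\notin H'$ we are done.
Otherwise $e\in Q_p$ for some $p\in P_D$ and $D\in{\cal U}$, and we must show that $o_S=1$.
The path $Q_p$ has exactly one edge in $\delta(S)$, so $S$ separates $p$.
Let the owner of $S$ be $D(q)$, where $q$ is a pair separated by $S$.
Then $Q_q$ also contains $e$.
Since $e$ lies inside $D$ and $d_H(D)=0$, all of $Q_q$ lies inside $D$. Therefore $D(q)\subseteq D=D(p)$.
The owner was chosen inclusion-maximal, so $D(q)=D$ and $o_S=1$.
\qed
\end{proof}

It remains to find a cheap point $x$ that satisfies the inequality of Lemma~\ref{l:key}
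for the family ${\cal D}$ built from $x$ itself.

\begin{lemma} \label{l:second}
A feasible set of cost at most $(2+4\beta)\opt-3\beta Z$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Fix an integer $B$, and consider the following procedure, applied to a point $x\in\mathbb{Q}^E$.
\begin{enumerate}
\item
Test whether $0\leq x\leq 1$, $c\cdot x\leq B$, and $x(\delta(S))\geq 1$ for all $S$ that separate a pair.
The last test takes one minimum cut computation per pair.
If an inequality is violated, return it.
\item
Compute $J$ and ${\cal D}$ from $x$, and then all $I_D$ and $\mu_D$. If $x$ violates
\begin{equation} \label{e:cut}
\sum_{D\in{\cal D}}\mu_D\left(1-\frac{x(\delta(D))}{2}\right)\leq 2\,(c\cdot x-Z)\ ,
\end{equation}
return this linear inequality, with ${\cal D}$ and $\mu$ regarded as constants.
\item
Otherwise {\em succeed}, and output $J\cup\bigcup_D I_D$.
\end{enumerate}
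Suppose that the procedure succeeds. Its output is feasible by Lemma~\ref{l:tree}.
Since $x(\delta(D))<1$ for all $D\in{\cal D}$, inequality (\ref{e:cut}) gives $\sum_D\mu_D\leq 4(c\cdot x-Z)$.
By Lemma~\ref{l:cluster} and (\ref{e:sum}), the output costs at most
\begin{equation} \label{e:cost}
2\,c\cdot x+\beta Z+4\beta\,(c\cdot x-Z)\ \leq\ (2+4\beta)B-3\beta Z\ .
\end{equation}

Let $K_B$ be the polytope defined by all the inequalities of step 1 and all the inequalities that step 2 can produce.
We have $|{\cal D}|\leq|V|$, each $c(I_D)$ is an integer in $[0,c(E)]$, and each $Z_D$ is a partial sum of the fixed vector $z$.
So the encoding length of each inequality is bounded by a polynomial in the input size, independently of $x$.

For a polytope with such a bound, the ellipsoid method with a separation oracle finds a point
or certifies emptiness in polynomial time \cite[Section~6.4]{GLS}.
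Run it on $K_B$ with our procedure as the oracle, and stop as soon as the procedure succeeds.
Until then, every answer is a correct separating inequality for $K_B$.
If the method returns a point of $K_B$, the procedure succeeds on that point.
Thus in polynomial time we either succeed or learn that $K_B=\emptyset$.

If $B\geq\opt$, then by Lemma~\ref{l:key} the polytope $K_B$ contains the incidence vector of an inclusion-minimal optimal solution,
so we succeed. For $B=-1$ we fail.
Binary search between $-1$ and $c(E)$ finds an integer $B$ such that we succeed for $B$ and fail for $B-1$.
Then $B\leq\opt$, and (\ref{e:cost}) proves the lemma.
\qed
\end{proof}

The algorithm returns the cheaper of the solutions of Corollary~\ref{c:first} and Lemma~\ref{l:second}.
Its cost is at most the weighted average
$$
\frac{3\beta}{3\beta+2}\,\big(2\opt+2Z\big)+\frac{2}{3\beta+2}\,\big((2+4\beta)\opt-3\beta Z\big)
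=\frac{14\beta+4}{3\beta+2}\,\opt\ .
$$
By Theorem~\ref{t:RZZ} we may take $\beta$ arbitrarily close to $3/2$, where the factor equals $50/13$.
This proves Theorem~\ref{t:main}.

\section{Algorithms for two special cases (Theorem~\ref{t:special})} \label{s:special}

The first case rests on the fact that, with parallel copies available, half of an optimal solution
suffices as a fractional augmentation. Scaling an optimal solution in this way is familiar from \cite{GGPS}.

\begin{lemma} \label{l:parallel}
Suppose that every edge has a parallel edge of the same cost, and let $J$ be a forest that connects $P$.
Then the set $I$ of Corollary~\ref{c:aug} costs at most $\opt$.
\end{lemma}
\begin{proof}
Let $H$ be optimal. For $e\in H\setminus J$ let $e'=e$.
For $e\in H\cap J$ let $e'$ be another edge parallel to $e$ and of the same cost; since $J$ is a forest, $e'\notin J$.
Starting from $w=0$, add $1/2$ to $w_{e'}$ for every $e\in H$.
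Then $w$ vanishes on $J$ and $c\cdot w=\opt/2$.
Every $S\in{\cal F}_J$ has $f(S)=2$, so $w(\delta(S))=d_H(S)/2\geq 1$.
\qed
\end{proof}

Every feasible set connects $P$, so a $\rho$-approximate Steiner forest costs at most $\rho\,\opt$.
Together with Lemma~\ref{l:parallel} this gives ratio $\rho+1$.
Given a bidirected graph, replace each pair of opposite arcs by two parallel edges of the same cost.
A solution of the directed instance gives a feasible edge set of equal cost.
Conversely, a suitable orientation of a feasible edge set gives a directed solution of no larger cost, after repeated arcs are dropped.
This proves (i).

In case (ii), every feasible set contains a tree that spans the ends of all pairs.
So an $\alpha$-approximate Steiner tree $T$ on these nodes costs at most $\alpha\,\opt$.
Lemma~\ref{l:tree} with $J=T$ makes it feasible at an additional cost of at most $\beta\,\opt$.
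Since $\ln 4+3/2<2.887$, Theorem~\ref{t:special} follows.

\section{Integrality gap of the cut relaxation (Theorem~\ref{t:gap})} \label{s:gap}

We start from a known gap for $2$-edge-connected multisubgraphs, in which an edge may be bought several times.

\begin{theorem}[\cite{ABE}, see also \cite{BL}] \label{t:ABE}
For every $\eta>0$ there are a graph $G_0=(V_0,E_0)$ with non-negative edge-costs $c$ and a vector $y\geq 0$ such that
$c\cdot y>0$, $y(\delta(S))\geq 2$ for all nonempty proper subsets $S$ of $V_0$, and
every $2$-edge-connected spanning multisubgraph of $G_0$ costs at least $(6/5-\eta)\,c\cdot y$.
\end{theorem}

We may assume that $y\leq 2$. Fix a node $r\in V_0$ and an integer $m\geq 2$.
Obtain $G$ by replacing every edge $uv\in E_0$ with $m$ paths $u,a,b,v$, each with two new nodes $a,b$.
The {\em middle edge} $ab$ costs $c_{uv}$, and the {\em end edges} $ua,bv$ cost $0$.
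Let $P$ consist of the pairs $(a,u)$ and $(b,v)$ for every such path, and of the pairs $(v,r)$ for all $v\in V_0\setminus\{r\}$.
The end edges form disjoint stars centered at the nodes of $V_0$.
For $U\subseteq V_0$ let $U^*$ be the set of nodes of the stars centered in $U$.

\begin{lemma} \label{l:frac}
Let $x$ be $1$ on every end edge and $y_{uv}/(2m-2)$ on every middle edge obtained from $uv$.
Then $x$ is a solution of (\ref{e:lp}), of cost $\frac{m}{2m-2}\,c\cdot y$.
\end{lemma}
\begin{proof}
The cost is immediate. Every middle edge has value at most $1/(m-1)$, and
$x(\delta(U^*))\geq m/(m-1)$ for every nonempty $U\subseteq V_0\setminus\{r\}$.
Since $f$ is symmetric, it suffices to check nonempty sets $S$ with $r\notin S$. Let $U=S\cap V_0$.

If $\delta(S)$ contains at least two end edges, then $x(\delta(S))\geq 2$.
If it contains none, then $S=U^*$. In this case no pair enters $S$, so $f(S)\leq 1\leq x(\delta(S))$.
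If it contains exactly one end edge, then $S$ differs from $U^*$ in a single new node $a$.
For $U=\emptyset$ we have $S=\{a\}$ and $f(S)=1\leq x(\delta(S))$.
For $U\neq\emptyset$ we have
$x(\delta(S))\geq 1+\frac{m}{m-1}-\frac{1}{m-1}=2$, as $a$ is incident to only one middle edge.
\qed
\end{proof}

\begin{lemma} \label{l:int}
The middle edges of any feasible set $H$ correspond to a $2$-edge-connected spanning multisubgraph of $G_0$.
\end{lemma}
\begin{proof}
Let $U\subseteq V_0\setminus\{r\}$ be nonempty. The cut $\delta(U^*)$ consists of middle edges, and $d_H(U^*)\geq f(U^*)=1$.
Suppose that $ab$ is the only edge of $H$ in this cut, with $a$ in the star of $u\in U$.
Let $S=U^*\setminus\{a\}$. Then $H\cap\delta(S)\subseteq\{ua\}$.
But $(u,r)$ leaves $S$ and $(a,u)$ enters $S$, so $f(S)=2$, a contradiction.
\qed
\end{proof}

By the two lemmas, the integrality gap is at least $(6/5-\eta)(2m-2)/m$.
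Letting $m\to\infty$ and $\eta\to 0$ proves Theorem~\ref{t:gap}.

\section{Conclusions and open problems}

We obtained ratio $50/13+\eps$ for {\sf Steiner Forest Orientation}, and ratios below $3$ when edges have
parallel copies or when the pairs form a connected graph.
Whether the general problem admits ratio $2$, or even $3$, is left open.

For the method of Section~\ref{s:main} the natural goal is ratio $2+\beta$.
Lemma~\ref{l:second} attains it when $Z=\opt$, and in general exceeds $(2+\beta)\opt$ by $3\beta(\opt-Z)$.
It would also be of interest to cover ${\cal F}_J$ within a ratio below $2$ for an arbitrary forest $J$.

Both phases of \cite{CKN} can be analyzed against (\ref{e:lp}), so its integrality gap lies between $12/5$ and $4$.
Theorem~\ref{t:main} does not lower the upper bound, since it relies on the additional inequalities (\ref{e:cut}).
The construction of Section~\ref{s:gap} shows that this gap is at least twice the gap for
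$2$-edge-connected spanning multisubgraphs, and we do not know whether it is larger.

\end{document}
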